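\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand\trnorm[1]{|\kern-1.2pt|\kern-1.2pt|#1|\kern-1.2pt|\kern-1.2pt|}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Banach envelopes of Orlicz-Lorentz classes]{Banach envelopes of Orlicz-Lorentz classes without the $\Delta_2$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Banach envelope, K\"othe bidual, uniform submajorization, Orlicz-Lorentz spaces}
\thanks{2020 \emph{Mathematics Subject Classification.} 46A16, 46B10, 46E30}

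\begin{abstract}
Kami\'nska and Raynaud proved that the K\"othe bidual $\cM_{\varphi,w}$ of the Orlicz-Lorentz class $M_{\varphi,w}$ is its Banach envelope if the class is linear and $\varphi$ is an $N$-function satisfying condition $\Delta_2$. We compute the envelope norm for every Orlicz function $\varphi$ and every positive decreasing weight $w$. For locally integrable $w$ we then show that the envelope is a function space only if it equals $\cM_{\varphi,w}$ isometrically, and that this happens exactly when an explicit series built from $\varphi$ and $w$ converges. A strictly weaker condition characterizes the pairs for which $\cM_{\varphi,w}$ is canonically a quotient of the envelope. Linearity of $M_{\varphi,w}$ is never assumed.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Two Banach spaces are naturally attached to a quasi-Banach function space. Its K\"othe bidual takes account of the integral functionals only, while its Banach envelope takes account of all bounded functionals. For the classes $M_{\varphi,w}$, which arise in the duality theory of Orlicz-Lorentz spaces \cite{HKM}, Kami\'nska and Raynaud \cite{KR} described the first space and showed that the two agree under condition $\Delta_2$. Here we compute the norm of the second in general and decide exactly when they agree.

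We first fix the notation. Let $I=(0,a)$, $0<a\le\infty$, and let $L^0$ be the space of real measurable functions on $I$. They are extended by zero to $(0,\infty)$, and $\int_s^t$ means $0$ if $s\ge t$. We write $f^*$ for the decreasing rearrangement of $f$, and $g\prec f$ if $\int_0^tg^*\le\int_0^tf^*$ for all $t$. A \emph{weight} is a decreasing function $w:I\to(0,\infty)$. We put
\[
W(t)=\int_0^tw,\qquad \omega(E)=\int_Ew,\qquad \omega(s,t)=\int_s^tw .
\]
Except in subsection \ref{sub:nonint}, $W$ is assumed finite on $I$. It is then concave. The weight is \emph{regular} if $W(t)\le Ctw(t)$ on $I$ for some $C$.

An \emph{Orlicz function} is a convex, strictly increasing $\varphi:\mathbb R_+\to\mathbb R_+$ with $\varphi(0)=0$. Condition $\Delta_2$ means that $\varphi(2u)/\varphi(u)$ is bounded. Set $\Phi(x,y)=y\varphi(x/y)$, with $\Phi(0,0)=0$ and $\Phi(x,0)=\infty$ for $x>0$. This function increases in $x$, decreases in $y$, and is positively homogeneous and subadditive. For $f,v\ge0$ with $\int_Ev<\infty$, Jensen's inequality reads
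\begin{equation}\label{jensen}
\Phi\Big(\int_Ef,\int_Ev\Big)\le\int_E\Phi(f,v).
\end{equation}
We use three modulars:
\[
\rho(f)=\int_I\Phi(|f|,w),\qquad M(f)=\rho(f^*),\qquad
P(f)=\inf_{0\le v\prec w}\int_I\Phi(|f|,v).
\]
Let $\|f\|_M=\inf\{c>0:M(f/c)\le1\}$ and $\|f\|_{\cM}=\inf\{c>0:P(f/c)\le1\}$. The class $M_{\varphi,w}$ and the space $\cM_{\varphi,w}$ are the sets on which these functionals are finite. We need the following facts from \cite[Theorem 2.5, Remark 4.2, Proposition 4.4, Theorem 4.7]{KR}. One has
\begin{equation}\label{PMrho}
P(f)\le M(f)\le\rho(f),
\end{equation}
the modular $P$ is convex and rearrangement invariant, and $\cM_{\varphi,w}$ is a rearrangement invariant Banach function space. In particular $L_1\cap L_\infty$ embeds continuously in $\cM_{\varphi,w}$.

The class $M_{\varphi,w}$ need not be linear. Let $X$ be its linear span, which is an ideal in $L^0$, and put
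\[
\trnorm g=\inf\Big\{\sum_{i=1}^n\|f_i\|_M:\ g=\sum_{i=1}^nf_i,\ n\in\mathbb N\Big\},\qquad g\in X.
\]
This is the largest seminorm on $X$ dominated by $\|\cdot\|_M$. It is monotone, and $\|g\|_{\cM}\le\trnorm g$. The \emph{Banach envelope} $\widehat M_{\varphi,w}$ is the completion of $(X,\trnorm\cdot)$; when $M_{\varphi,w}$ is a quasi-Banach space this is the usual notion \cite{KPR}. The inclusion of $X$ extends to a contraction
\[
J:\widehat M_{\varphi,w}\to\cM_{\varphi,w}.
\]
The envelope is a function space, in the sense of \cite{CK}, exactly when $J$ is one-to-one.

If $g\in X$ or $g\in\cM_{\varphi,w}$, then $g^*(t)\to0$ as $t\to\infty$ (see the proofs of Theorem 2.5 and Proposition 4.4 in \cite{KR}). By Ryff's theorem \cite[Chapter 2, Corollary 7.6]{BS}, $|g|=g^*\circ\tau$ on $\supp g$ for a measure preserving $\tau:\supp g\to\supp g^*$. The linear map $h\mapsto(\sign g)\,h\circ\tau$ sends $g^*$ to $g$ and does not increase rearrangements. This justifies the reductions to decreasing functions made below.

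We turn to earlier work. By \cite[Corollary 4.13]{KR}, if $\varphi$ is an $N$-function then $\cM_{\varphi,w}$ is the K\"othe bidual of $M_{\varphi,w}$, and if in addition $M_{\varphi,w}$ is linear and $\varphi$ satisfies $\Delta_2$, then $J$ is a surjective isometry. The K\"othe duality was developed further in \cite{KLR,KR2}. In \cite[Corollary 7.11]{KR2} the envelope theorem is extended to quasi-normed classes $M_{E,w}$ built on an order continuous fully symmetric space $E$ with the Fatou property. For $E=L_\varphi$, order continuity is again a $\Delta_2$ condition. Without order continuity, envelopes have been studied for weak $L_1$ by Cwikel and Fefferman \cite{CF}, for weak $\ell_1$ by Kalton and Sukochev \cite{KS} and Pietsch \cite{Pi}, and for non-locally convex Orlicz sequence spaces by Drewnowski and Nawrocki \cite{DN}. Our statements are closest in form to those of \cite{DN}, where the envelope also has a singular component governed by a weakened $\Delta_2$ condition. Our main tool is the uniform submajorization introduced in \cite{KS}.

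In section \ref{sec:formulas} we prove that for all $\varphi$ and $w$,
\[
\trnorm g=\max\{\|g\|_{\cM},\Theta(g)\},\qquad g\in X,
\]
where $\Theta$ is an explicit seminorm defined by averages of $g^*$ over long intervals.

Section \ref{sec:comparison} contains the main result, Theorem \ref{th:main}. It says that $J$ is a surjective isometry as soon as it is one-to-one, and gives a necessary and sufficient condition for this. To describe the condition let
\begin{equation}\label{psi}
\psi_n(x)=\sup\{\varphi(2u):\ \varphi(u)\le x,\ \varphi(2u)>n\varphi(u)\},\qquad \sup\emptyset=0,
\end{equation}
and let $\omega_j=\omega(2^{j-1},2^j)$ for $2^j\le a$. If $a<\infty$ or $W(\infty)=\infty$, then $\cM_{\varphi,w}$ is the Banach envelope if and only if
\begin{equation}\label{test}
\sum_{j:\ n\omega_j\le W(2^j)}\omega_j\,\psi_n\Big(\frac1{n\omega_j}\Big)<\infty\quad\text{for some }n\in\mathbb N .
\end{equation}
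In the remaining case the sum is taken over a smaller explicit set. For large $n$ all terms vanish if $\varphi$ satisfies $\Delta_2$, and the sum is empty if $w$ is regular. In the same section we characterize the surjectivity of $J$.

In section \ref{sec:appl} we show by examples that all the cases left open by these theorems occur. We also treat weights that are not locally integrable, and sequence spaces. Our criteria concern Orlicz functions; we do not treat the general classes $M_{E,w}$.

\section{Formulas for the envelope norm}\label{sec:formulas}

\begin{definition}
Let $\lambda\in\mathbb N$. For $f,g\ge0$ with $g$ decreasing, write $g\lhd_\lambda f$ if
\begin{equation}\label{unif}
\int_{\lambda s}^tg\le\int_s^tf
\end{equation}
whenever $0<\lambda s<t<\infty$. For $g\in L^0$ let
\[
Q_\lambda(g)=\sup\sum_i\Phi\Big(\int_{\lambda s_i}^{t_i}g^*,\ \omega(s_i,t_i)\Big),
\]
where the supremum is over finite families of disjoint intervals $(s_i,t_i)\subset I$ with $0<\lambda s_i<t_i<\infty$. If all $t_i$ are required to lie in a set $D$, we denote it by $Q_\lambda(g;D)$. Finally put
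\[
\Theta(g)=\inf\{c>0:\ Q_\lambda(g/c)<\infty\text{ for some }\lambda\}.
\]
\end{definition}

For decreasing $f$, \eqref{unif} is the relation of Kalton and Sukochev. The functional $\Theta$ is modelled on the seminorm of Cwikel and Fefferman. Note that $Q_\lambda$ decreases with $\lambda$, and that $Q_1\le M$ by \eqref{jensen}. The next lemma comes from \cite{KS}; we include its short proof.

\begin{lemma}\label{lem:sum}
If $f_1,\dots,f_n\in X$ and $|g|\le\sum|f_i|$, then $g^*\lhd_n\sum f_i^*$.
\end{lemma}

\begin{proof}
Given $s>0$, use Ryff's theorem to choose sets $E_i$ with $|E_i|\le s$ and $(f_i\chi_{I\setminus E_i})^*(r)=f_i^*(s+r)$. With $E=\bigcup E_i$ and $t>ns$,
\[
\int_{ns}^tg^*\le\int_0^{t-ns}(g\chi_{I\setminus E})^*\le\sum_i\int_0^{t-ns}f_i^*(s+r)\,dr\le\sum_i\int_s^tf_i^*.\qedhere
\]
\end{proof}

By this lemma and convexity, for $g_1,g_2\in X$ and $c_1,c_2>0$,
\[
Q_{2\lambda}\Big(\frac{g_1+g_2}{c_1+c_2}\Big)\le Q_\lambda(g_1/c_1)+Q_\lambda(g_2/c_2).
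\]
Also $\Theta(h)\le1$ whenever $M(h)<\infty$. So $\Theta$ is a monotone seminorm on $X$, and $\Theta\le\trnorm\cdot$. Since $\Phi(c,w(t))$ increases with $t$, we have $M(c\chi_E)<\infty$ for all $c$ if $|E|<a$. Hence $\Theta$ vanishes on bounded functions with support of finite measure.

We need a converse of Lemma \ref{lem:sum}. It is a localized form of the convex hull theorem of \cite{KS}, in which $f$ need not be decreasing. The device of averaging over shifted systems of blocks is borrowed from that theory. For $E\subset I$ and $R>1$ put $E^R=\bigcup_{x\in E}[x/R,Rx]$.

\begin{lemma}\label{lem:dec}
Let $\lambda\in\mathbb N$ and $\eps>0$. There are $R=R(\lambda,\eps)>1$ and a family $\mathcal I$ of intervals $(s,t)\subset I$ with $0<\lambda s<t<\infty$, which is a finite union of families of disjoint intervals, with the following property.

Let $g\ge0$ be decreasing, $E\subset I$ measurable, $f\ge0$ and $\rho(f)<\infty$. If \eqref{unif} holds for all $(s,t)\in\mathcal I$ with $t\in E^R$, then there are $h_1,\dots,h_p\ge0$ such that
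\begin{equation}\label{dec}
g\chi_E\le\frac{1+\eps}p\sum_{l=1}^ph_l,\qquad M(h_l)\le\rho(f).
\end{equation}
\end{lemma}

\begin{proof}
Choose integers $\mu>2\lambda$ and $N\ge2$, and then an integer $q$, so large that, with $R=\mu^N$ and $\kappa=\mu/(\mu-2\lambda)$,
\[
\kappa\cdot\frac N{N-1}\cdot\frac{q+R!}q\le1+\eps .
\]
Let $\mathcal I$ consist of the intervals $(2\mu^k,l\mu^k)\cap I$, where $k,l\in\mathbb Z$, $2\lambda<l\le R$ and $2\lambda\mu^k<a$. They are disjoint when $l$ and the residue of $k$ modulo $N$ are fixed. Put $B_k=(\mu^k,\mu^{k+N}]$ and $B_k'=(\mu^{k+1},\mu^{k+N}]$. Call $k$ active if $B'_k$ meets $E$. In that case $B_k\subset E^R$.

Fix an active $k$ and put $s=\mu^k$. Cut $B_k$ into the cells $C_i=(is,(i+1)s]$, $1\le i<R$. Let
\[
x_i=\frac1s\int_{C_{i+1}}f\quad(i\le R-2),\qquad x_{R-1}=0,\qquad f_k=\sum_ix_i\chi_{C_i}.
\]
If $x_i\ne0$, then $C_i\subset I$ and $w\ge\omega(C_{i+1})/s$ on $C_i$. So \eqref{jensen} gives $\int_{C_i}\Phi(x_i,w)\le\int_{C_{i+1}}\Phi(f,w)$, and
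\begin{equation}\label{cell}
\rho(f_k)\le\rho(f\chi_{B_k}).
\end{equation}
Let $y_i=g(is)$ for $\mu\le i<R$ and $y_i=0$ for $i<\mu$, so that $g\chi_{B_k'}\le\sum y_i\chi_{C_i}$. For $1\le r\le R-\mu$ and $l=\mu+r-1$, the monotonicity of $g$ and the hypothesis yield
\begin{align*}
\sum_{i=1}^ry_i^*&\le\frac1s\int_{(\mu-1)s}^{ls}g\le\frac r{(l-2\lambda)s}\int_{2\lambda s}^{ls}g\\
&\le\frac r{l-2\lambda}\sum_{i=1}^{l-2}x_i\le\frac{l-2}{l-2\lambda}\sum_{i=1}^rx_i^*\le\kappa\sum_{i=1}^rx_i^* .
\end{align*}
Thus $y$ is submajorized by $\kappa x$. By the classical theorem of Hardy, Littlewood, P\'olya and Rado \cite{MO}, $y\le\kappa\sum_\sigma c_\sigma\,x\circ\sigma$ for some convex combination of permutations of $x$. Repeat each $\sigma$ exactly $\lceil qc_\sigma\rceil$ times, and add further terms if necessary. We obtain functions $f_{k,l}$, each a permutation of $f_k$ over the cells of $B_k$, with
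\[
g\chi_{B'_k}\le\frac\kappa q\sum_{l=1}^{q+R!}f_{k,l}.
\]
The number of terms does not depend on $k$.

For $0\le\nu<N$ let $h_{\nu,l}=\chi_I\sum f_{k,l}$, the sum being over the active $k\equiv\nu\pmod N$. These blocks $B_k$ are disjoint, so \eqref{PMrho} and \eqref{cell} give
\[
M(h_{\nu,l})\le M\Big(\sum f_k\Big)\le\rho\Big(\sum f_k\Big)\le\rho(f).
\]
Each point of $E$ lies in $N-1$ of the intervals $B_k'$. Hence $(N-1)g\chi_E\le\frac\kappa q\sum_{\nu,l}h_{\nu,l}$, which implies \eqref{dec} with $p=N(q+R!)$.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $g\ge0$ be decreasing.
\begin{itemize}
\item[(a)] If $R=R(\lambda,\eps)$ and $Q_\lambda(g;E^R)<\infty$, then $g\chi_E\in X$ and $\Theta(g\chi_E)\le1+\eps$.
\item[(b)] If $\Theta(g)<1$, then $g\lhd_\lambda f$ for some $\lambda$ and some $f$ with $\rho(f)<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) For $D=(s,t)\in\mathcal I$ with $t\in E^R$ let $u_D=\omega(D)^{-1}\int_{\lambda s}^tg$, and put $f=w\sup_Du_D\chi_D$. Then \eqref{unif} holds on these intervals. Moreover $\rho(f)\le\sum_D\omega(D)\varphi(u_D)<\infty$, because $\mathcal I$ is a finite union of disjoint families. So \eqref{dec} holds with $M(h_l)<\infty$.

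(b) For small $\eps$ the proof of (a) applies to $(1+\eps)g$ and $E=I$. It gives $g\le\frac1p\sum h_l$ with $M(h_l)<\infty$. By Lemma \ref{lem:sum} we may take $f=\frac1p\sum h_l^*$.
\end{proof}

\begin{theorem}\label{th:norm}
For every Orlicz function $\varphi$ and every locally integrable decreasing weight $w$ we have $X=\{g\in L^0:\Theta(g)<\infty\}$, and
\[
\trnorm g=\max\{\|g\|_{\cM},\Theta(g)\},\qquad g\in X .
\]
In particular $\trnorm g=\|g\|_{\cM}$ if $g$ is bounded and $|\supp g|<\infty$.
\end{theorem}

\begin{proof}
The description of $X$ follows from Corollary \ref{cor:dec}(a), and the inequality $\ge$ has already been observed. Let $g\ne0$ be non-negative and decreasing, with $\|g\|_{\cM}<1$ and $\Theta(g)<1$. We must show that $\trnorm g\le1$.

Choose $0\le v\prec w$ with $\int_I\Phi(g,v)<1$. As in \cite{KR2}, consider the decreasing rearrangement $h$ of $g/v$ with respect to the measure $v\,dt$, and put $f_0=(h\circ W)w$. Then $\rho(f_0)\le\int_0^\infty\varphi(h)<1$. Since $\int_0^tv\le W(t)$, we also have
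\[
\int_0^tg\le\int_0^{W(t)}h=\int_0^tf_0<\infty,\qquad t>0 .
\]
Take $\lambda$ and $f$ from Corollary \ref{cor:dec}(b). Choose $\alpha\in I$ and $\beta>\alpha$ such that $f'=f\chi_{(0,\alpha)\cup(\beta,\infty)}$ satisfies $\rho(f')<1-\rho(f_0)$. Then $f_1=\max(f_0,f')$ has $\rho(f_1)<1$. Given $\eps>0$, choose $0<\alpha'<\alpha$ with $\int_0^{\alpha'}f_0\le\eps\int_{\alpha'}^\alpha f_0$, and an integer $\lambda'\ge\lambda\beta/\alpha'$.

We claim that $g\lhd_{\lambda'}(1+\eps)f_1$. Let $\lambda's<t$. If $t\le\alpha$, then $\int_{\lambda's}^tg\le\int_s^tf'$. If $s\ge\alpha'$, then $\lambda's\ge\lambda\max(s,\beta)$, and the same inequality holds. If $s<\alpha'$ and $t>\alpha$, then
\[
\int_{\lambda's}^tg\le\int_0^tf_0\le(1+\eps)\int_s^tf_0 .
\]
This proves the claim. Lemma \ref{lem:dec}, applied to $g/(1+\eps)$, $f_1$ and $E=I$, now gives $\trnorm g\le(1+\eps)^2$.
\end{proof}

\section{Comparison with the K\"othe bidual}\label{sec:comparison}

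\subsection{Two doubling conditions}

\begin{definition}
Let $(s_i)$ be a countable family of positive numbers. We say that $\varphi$ is \emph{doubling along} $(s_i)$ if, for all $u_i\ge0$,
\[
\sum_is_i\varphi(u_i)<\infty\ \Longrightarrow\ \sum_is_i\varphi(2u_i)<\infty .
\]
\end{definition}

The factor $2$ may then be replaced by any constant. The property passes to subfamilies and to finite unions of families. It is not affected by finitely many terms, or by multiplying the $s_i$ by a constant. If it fails, then for each $\eta>0$ there are a finite set $F$, disjoint from any prescribed finite set, and numbers $u_i\ge0$ with
\begin{equation}\label{fail}
\sum_{i\in F}s_i\varphi(u_i)\le\eta,\qquad\sum_{i\in F}s_i\varphi(2u_i)\ge1/\eta .
\end{equation}
The following test is a form of the familiar condition $\delta_2$ for Musielak-Orlicz sequence spaces. The functions $\psi_n$ of \eqref{psi} are finite and increasing, and they decrease with $n$.

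\begin{lemma}\label{lem:test}
The function $\varphi$ is doubling along $(s_i)$ if and only if $\sum_is_i\psi_n(1/(ns_i))<\infty$ for some $n$.
\end{lemma}

\begin{proof}
If $\sum s_i\varphi(u_i)<\infty$, then for all but finitely many $i$ we have $\varphi(u_i)\le1/(ns_i)$, and so $\varphi(2u_i)\le n\varphi(u_i)+\psi_n(1/(ns_i))$. This proves sufficiency.

If the series diverges for every $n$, we can choose disjoint finite sets $F_p$ and numbers $u_i$, $i\in F_p$, with
\[
s_i\varphi(u_i)\le2^{-p},\qquad\varphi(2u_i)>2^p\varphi(u_i),\qquad\sum_{i\in F_p}s_i\varphi(2u_i)\ge1 .
\]
If $F_p$ is minimal with the last property, then $\sum_{F_p}s_i\varphi(u_i)\le2^{1-p}$. So $\varphi$ is not doubling along $(s_i)$.
\end{proof}

For $j$ in $\mathbb Z_a=\{j\in\mathbb Z:2^j\le a\}$ put $I_j=(2^{j-1},2^j)$, $\omega_j=\omega(I_j)$ and $W_j=W(2^j)$. Note that $\omega_{j+1}\le2\omega_j$. For $n\in\mathbb N$ let
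\begin{align*}
U_n&=\{j\in\mathbb Z_a:\ n\omega_j\le W_j\},\\
S_n&=\{j\in U_n:\ \omega_i\le2\omega_j\text{ for }j-n\le i<j\},\\
T_n&=\{k\in\mathbb Z:\ 2^{k-1}<W_j\le2^k\text{ for some }j\in U_n\}.
\end{align*}
Thus $U_n$ is the set of scales at which $w$ is far from regular, and $S_n$ retains those at which $tw(t)$ has not recently dropped. All three sets decrease with $n$.

\begin{definition}
The pair $(\varphi,w)$ satisfies
\begin{itemize}
\item[(A)] if $\varphi$ is doubling along $(\omega_j)_{j\in S_n}$ for some $n$;
\item[(B)] if $\varphi$ is doubling along $(2^k)_{k\in T_n}$ for some $n$.
\end{itemize}
\end{definition}

For fixed $n$, call $j\in\mathbb Z_a$ \emph{steep} if there is an index $\sigma(j)$ with
\begin{equation}\label{steep}
j-n\le\sigma(j)<j,\qquad\omega_{\sigma(j)}>2\omega_j ,
\end{equation}
and fix one such index. Then $S_n$ consists of the elements of $U_n$ that are not steep.

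\begin{lemma}\label{lem:mass}
Let $C=n2^n/(1-2^{-1/n})$. If $j<l$ and $\{j+1,\dots,l\}\subset U_n$, then
\[
W_l-W_j\le C\Big(\omega_j+\sum_{i\in S_n\cap(j,l]}\omega_i\Big).
\]
\end{lemma}

\begin{proof}
Starting from $i\in(j,l]$, iterate $\sigma$ until an index $e$ in $S_n$ or in $(j,j+n]$ is reached. By \eqref{steep}, $j<e\le i$ and $\omega_i\le2^{-(i-e)/n}\omega_e$. So the indices $i$ leading to a given $e$ contribute at most $\omega_e/(1-2^{-1/n})$ to $W_l-W_j$. Finally $\omega_e\le2^n\omega_j$ for $j<e\le j+n$.
\end{proof}

\begin{proposition}\label{prop:AB}
{\rm(a)} Condition {\rm(A)} implies condition {\rm(B)}.

{\rm(b)} If $a<\infty$ or $W(\infty)=\infty$, then {\rm(A)} holds if and only if $\varphi$ is doubling along $(\omega_j)_{j\in U_N}$ for some $N$.
\end{proposition}

\begin{proof}
Suppose (A) holds with some $n\ge4$. Take $C$ from Lemma \ref{lem:mass} and an integer $N\ge4nC$.

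(a) Let $k\in T_N$, and choose $j\in U_N$ with $2^{k-1}<W_j\le2^k$. Omitting finitely many $k$, we may assume that $\sup_iW_i>2^{k+1}$. Let $l\ge j$ be maximal subject to $\{j+1,\dots,l\}\subset U_n$ and $W_l\le2W_j$. Then $l+1\in\mathbb Z_a$. If $l+1\notin U_n$, then $\omega_l\ge\omega_{l+1}/2>W_j/(2n)$, which forces $l>j$. If $l+1\in U_n$, then $W_l\ge(1-1/n)W_{l+1}\ge\frac32W_j$. In both cases $W_l-W_j\ge W_j/(2n)$. By Lemma \ref{lem:mass}, the set $A_k=S_n\cap(j,l]$ satisfies
\[
\frac{2^k}{8nC}\le\sum_{i\in A_k}\omega_i\le2^{k+1}.
\]
For $i\in A_k$ we have $2^{k-1}<W_i\le2^{k+1}$, so the sets $A_k$ with $k$ of a given parity are disjoint. Applying (A) to sequences that are constant on each $A_k$, we obtain (B).

(b) One implication is clear, since $S_N\subset U_N$. For the other, if $a<\infty$, enlarge $N$ so that $N\omega_{\max\mathbb Z_a}\ge2CW(a)$. We claim that for every $x>0$,
\begin{equation}\label{distr}
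\sum_{j\in U_N,\ \omega_j\le x}\omega_j\le4C\sum_{i\in S_n,\ \omega_i\le4Cx}\omega_i .
\end{equation}
Split $\{i\in U_n:\omega_i\le4Cx\}$ into maximal intervals $V$ of integers. It suffices to show that if $j\in V\cap U_N$ and $\omega_j\le x$, then
\[
\sum_{i\in V,\ i\ge j}\omega_i\le4C\Sigma,\qquad\text{where }\Sigma=\sum_{i\in V\cap S_n}\omega_i .
\]
If $V$ is unbounded above, then $W(\infty)=\infty$, and $\Sigma=\infty$ by Lemma \ref{lem:mass}. Otherwise let $l=\max V$. Either $l=\max\mathbb Z_a$, or $\omega_{l+1}>4Cx$, or $\omega_{l+1}>W_j/n\ge4C\omega_j$. In each case $\omega_l\ge2C\omega_j$. Hence $l>j$ and $C\omega_j\le\frac12(W_l-W_j)$. Lemma \ref{lem:mass} gives $W_l-W_j\le2C\Sigma$, and so $\omega_j+W_l-W_j\le4C\Sigma$. This proves \eqref{distr}.

Let $\Psi\ge0$ be a decreasing function. By \eqref{distr}, for each $y>0$ the sum of $\omega_j$ over $j\in U_N$ with $\Psi(4C\omega_j)>y$ is at most $4C$ times the sum of $\omega_i$ over $i\in S_n$ with $\Psi(\omega_i)>y$. Integrating in $y$ we get
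\[
\sum_{j\in U_N}\omega_j\Psi(4C\omega_j)\le4C\sum_{i\in S_n}\omega_i\Psi(\omega_i).
\]
Now take $\Psi(s)=\psi_r(1/(rs))$ with $r$ large and apply Lemma \ref{lem:test}.
\end{proof}

\subsection{Density}

We shall use two elementary estimates of the modular $P$.

\begin{lemma}\label{lem:P}
{\rm(a)} If the sets $E_i\subset I$ are disjoint and $W(|E_i|)\le c_i<\infty$, then
\[
\sum_i\Phi\Big(\int_{E_i}|g|,\ c_i\Big)\le P(g).
\]

{\rm(b)} Let $g_k\ge0$, $k\in K\subset\mathbb Z$, have disjoint supports. Suppose that $\int g_k\le x_k$ and $g_k\le x_k/t_k$, where $t_k\in I$ and $W(t_k)\ge2^{k-1}$. Then
\[
P\Big(\frac16\sum_kg_k\Big)\le\sum_k\Phi(x_k,2^k).
\]
\end{lemma}

\begin{proof}
(a) If $0\le v\prec w$, then $\int_{E_i}v\le c_i$. Apply \eqref{jensen} on each $E_i$.

(b) We may assume that all $x_k>0$. Let $v=\sum2^kg_k/x_k$ and $t\in I$. If $t_k\le t$ then $2^k\le2W(t)$, so these terms have total integral at most $4W(t)$. The other terms are bounded by $2W(t_k)/t_k\le2W(t)/t$. Hence $v/6\prec w$. It remains to note that $\int\Phi(\sum g_k,v)\le\sum2^k\varphi(x_k/2^k)$.
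\end{proof}

\begin{theorem}\label{th:dense}
For every Orlicz function $\varphi$ and every locally integrable decreasing weight $w$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $J$ maps the open unit ball of $\widehat M_{\varphi,w}$ onto that of $\cM_{\varphi,w}$.
\item[(ii)] $X$ is dense in $\cM_{\varphi,w}$.
\item[(iii)] Condition {\rm(B)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). For $k\in\mathbb Z$ with $2^{k-1}<W(a)$ put
\[
H_k=\{t\in I:\ 2^{k-1}<W(t)\le2^k\}.
\]

(iii) $\Rightarrow$ (i). Let (B) hold with $n\ge2$, let $g\ge0$ be decreasing with $P(g)<1$, and let $0<\eps<1$. By the usual iteration from the proof of the open mapping theorem, it suffices to find $g'\in X$ with
\begin{equation}\label{approx}
\|g-g'\|_{\cM}\le2\eps,\qquad\trnorm{g'}\le\frac{1+\eps}{1-\eps}.
\end{equation}
Choose $L\in\mathbb N$ with $(1-1/n)^L\le\eps$, and put $\lambda=2^{L+1}$ and $R=R(\lambda,\eps)$. Let $T$ be the set of those $k$ with $2^{k-1}<W(a)$ whose distance from $T_n$ is at most $1+\log_2(R\lambda)$. Then $\varphi$ is doubling along $(2^k)_{k\in T}$. Let $E=\bigcup_{k\notin T}H_k$.

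We first estimate $g\chi_E$. Let $t\in E^R$, $t\le a$, say $x/R\le t\le Rx$ with $x\in E$. If $t/\lambda\le2^i\le t$, then $W(x)/(R\lambda)\le W_i\le RW(x)$ by concavity. The definition of $T$ shows that $i\notin U_n$, that is, $W_{i-1}<(1-1/n)W_i$. Iterating $L$ times we get $W(t/\lambda)\le\eps W(t)$. Thus $\omega(s,t)\ge(1-\eps)W(t)$ whenever $\lambda s<t$, and Lemma \ref{lem:P}(a) gives $Q_\lambda((1-\eps)g;E^R)\le P(g)$. By Corollary \ref{cor:dec}(a),
\[
g\chi_E\in X,\qquad\Theta(g\chi_E)\le\frac{1+\eps}{1-\eps}.
\]

For the rest of $g$, let $t_k=\inf H_k$ and $x_k=2\int_{H_{k-1}\cup H_k}g$. By concavity $|H_{k-1}|\ge t_k/2$, so $g\le x_k/t_k$ on $H_k$. Lemma \ref{lem:P}(a), applied to even and odd $k$ separately, gives $\sum_k\Phi(x_k/2,2^k)\le2P(g)$. Therefore $\sum_{k\in T}\Phi(6x_k/\eps,2^k)<\infty$. By Lemma \ref{lem:P}(b) there is a finite $F\subset T$ with
\[
\Big\|\sum_{k\in T\setminus F}g\chi_{H_k}\Big\|_{\cM}\le\eps .
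\]
The function $\sum_{k\in F}g\chi_{H_k}$ is bounded, integrable, and tends to zero at infinity. So it is within $\eps$, in the norm of $\cM_{\varphi,w}$, of its restriction $g_0$ to some bounded interval. Put $g'=g\chi_E+g_0$. Then $0\le g'\le g$ and $\Theta(g')=\Theta(g\chi_E)$, and \eqref{approx} follows from Theorem \ref{th:norm}.

(ii) $\Rightarrow$ (iii). Suppose (B) fails. By \eqref{fail} there are disjoint finite sets $F_p\subset T_{4^{p+1}}$, $p\ge1$, and numbers $u_k\ge0$ such that $K=\bigcup F_p$ satisfies
\begin{equation}\label{div}
\sum_{k\in K}2^k\varphi(u_k)<\infty,\qquad\sum_{k\in K}2^k\varphi(2u_k)=\infty .
\end{equation}
If $a<\infty$ we also require $2^k<W(2^{-p}a)$ for $k\in F_p$, which excludes only finitely many indices at each step. Passing to a subset, we assume that all $k\in K$ have the same parity.

For $k\in F_p$ choose $j\in U_{4^{p+1}}$ with $2^{k-1}<W_j\le2^k$, and put $s_k=2^j$, $t_k=2^{j+p}$. Then $t_k\in I$ and
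\begin{equation}\label{thin}
\omega(s_k,t_k)\le2^{p+1}\omega_j\le2^{k-p-1}.
\end{equation}
So $(s_k,t_k)\subset H_k\cup H_{k+1}$, and these intervals are disjoint. Let
\[
E_k=(t_k/2,t_k),\qquad g=\sum_{k\in K}\frac{2^ku_k}{t_k}\chi_{E_k}.
\]
By Lemma \ref{lem:P}(b), $g\in\cM_{\varphi,w}$. Suppose that $\|g-h\|_{\cM}<1/32$ for some $h\in X$. Let $K_1$ be the set of $k\in K$ for which $|h|\ge g/2$ on at least half of $E_k$.

If $k\in K\setminus K_1$, then $\int_{E_k}|g-h|\ge2^{k-3}u_k$. Since $W(t_k)\le2^{k+1}$, Lemma \ref{lem:P}(a) gives
\[
\sum_{k\in K\setminus K_1}2^{k+1}\varphi(2u_k)\le P(32(g-h))\le1 .
\]
If $k\in K_1$, then $h^*\ge2^{k-1}u_k/t_k$ on $(0,t_k/4)$. Choose $c$ and $\lambda$ with $Q_\lambda(h/c)<\infty$, and put $\delta=1/(32c)$. For all but finitely many $k$ we have $\lambda s_k\le t_k/8$ and, by \eqref{thin}, $\omega(s_k,t_k)\le\delta2^k$. For such $k\in K_1$,
\[
\Phi\Big(\frac1c\int_{\lambda s_k}^{t_k/4}h^*,\ \omega(s_k,t_k/4)\Big)\ge\Phi\Big(\frac{2^{k-4}u_k}c,\ \delta2^k\Big)=\delta2^k\varphi(2u_k).
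\]
Thus $\sum_{K_1}2^k\varphi(2u_k)<\infty$ as well, contrary to \eqref{div}.
\end{proof}

\subsection{When is $\cM_{\varphi,w}$ the Banach envelope?}

\begin{proposition}\label{prop:suff}
If $\varphi$ is doubling along $(\omega_j)_{j\in S_n}$, then $\Theta(g)\le(n+1)\|g\|_{\cM}$ for all $g\in X$.
\end{proposition}

\begin{proof}
Let $g\in X$ be non-negative and decreasing. Call an interval $(s,t)\subset I$ \emph{light} if $(n+1)\omega(s,t)\le W(t)$. We first prove the following claim: for each $c>0$ there is $\lambda$ such that the sums defining $Q_\lambda(g/c)$ are bounded over all families of light intervals.

By Lemma \ref{lem:sum}, $g\lhd_{\lambda_0}f$ for some $\lambda_0$ and some $f$ with $\rho(f/c_0)<\infty$, $c_0>0$. For $j\in\mathbb Z_a$ put
\[
x_j=\int_{2^j}^{2^{j+1}}f,\qquad u_j=\frac{x_j}{2c_0\omega_j}.
\]
Since $\omega(2^j,2^{j+1})\le2\omega_j$, \eqref{jensen} shows that $\sum\omega_j\varphi(u_j)<\infty$. Choose $p$ so large that $d=pn+1$ satisfies $4c_0d\le2^pc$.

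Starting from $j$, apply $\sigma$ until a non-steep index is reached or $p$ steps have been made, and call the result $\pi(j)$. Then $j-pn\le\pi(j)\le j$, so each index has at most $d$ preimages under $\pi$. Also $\omega_{\pi(j)}\ge\omega_j$. Let $A_1=\pi^{-1}(S_n)$, and let $A_2$ be the set of $j$ for which $p$ steps were made. On $A_2$ we have $\omega_{\pi(j)}\ge2^p\omega_j$. Put
\[
y_i^{(r)}=\sum_{j\in A_r,\ \pi(j)=i}x_j\quad(r=1,2),\qquad y_i=y_i^{(1)}+y_i^{(2)} .
\]
By subadditivity of $\Phi$, for every $b>0$,
\[
\sum_i\Phi(by_i^{(r)},\omega_i)\le\sum_{j\in A_r}\Phi(bx_j,\omega_{\pi(j)}/d).
\]
For $r=2$ and $b=2/c$ the right side is at most $2^pd^{-1}\sum\omega_j\varphi(u_j)$, by the choice of $p$. For $r=1$ it is finite when $b=1/(2c_0d)$. As $y^{(1)}$ is supported in $S_n$, the doubling hypothesis makes the left side finite for $r=1$ and every $b$. By convexity,
\begin{equation}\label{ysum}
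\sum_i\Phi(y_i/c,\omega_i)<\infty .
\end{equation}

Let $\lambda=2^{pn+2}\lambda_0$, and let $(s,t)$ be light with $\lambda s<t$. If $I_i\subset(s,t)$, then $W_i\ge W(s)\ge n\omega(s,t)\ge n\omega_i$, so $i\in U_n$. If $2^{pn+1}s<2^j<t$, then $I_{\pi(j)}\subset(s,t)$. Hence $\pi(j)\in U_n$, and therefore $j\in A_1\cup A_2$. It follows that
\[
\int_{\lambda s}^tg\le\int_{2^{pn+2}s}^tf\le\sum_{j:\ 2^{pn+1}s<2^j<t}x_j\le\sum_{i:\ I_i\subset(s,t)}y_i ,
\]
and so
\[
\Phi\Big(\frac1c\int_{\lambda s}^tg,\ \omega(s,t)\Big)\le\sum_{i:\ I_i\subset(s,t)}\Phi(y_i/c,\omega_i).
\]
Together with \eqref{ysum} this proves the claim.

Now assume that $\|g\|_{\cM}<1$ and take $c=n+1$. If $(s,t)$ is not light, then
\[
\Phi\Big(\frac1c\int_{\lambda s}^tg,\ \omega(s,t)\Big)\le\frac1c\,\Phi\Big(\int_s^tg,\ W(t)\Big).
\]
By Lemma \ref{lem:P}(a), such intervals contribute at most $P(g)$ in total. Hence $Q_\lambda(g/c)<\infty$.
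\end{proof}

\begin{proposition}\label{prop:nec}
If {\rm(A)} fails, then for each $p\in\mathbb N$ there is a bounded function $g_p\ge0$ with support of finite measure such that
\[
\rho(g_p)\le2^{-p},\qquad Q_{2^p}(8g_p)\ge p,\qquad\|g_p\|_{\cM}\le2^{-p}.
\]
\end{proposition}

\begin{proof}
Put $r=p+1$. Choose $q\in\mathbb N$ such that $L=1+qr$ satisfies $2^q>2L$, and let $n=24L2^p$.

Let $j\in S_n$. The numbers $a_l=\omega(2^{j-l},2^j)$ satisfy $a_1=\omega_j$ and $a_L\le2L\omega_j<2^qa_1$. So $a_{l+r}\le2a_l$ for some $l$ with $1\le l\le L-r$. Put $s_j=2^{j-l-r}$ and $D_j=(s_j,2^j)$. Then $D_j\subset(2^{j-L},2^j)$ and
\begin{equation}\label{Dj}
\omega_j\le\omega(D_j)\le2L\omega_j,\qquad\omega(2^rs_j,2^j)\ge\tfrac12\omega(D_j).
\end{equation}
If $x\in D_j$ and $2^{i-1}<x\le2^i$, then $xw(x)\le4\omega_{i-1}\le8\omega_j$. Also $W(x)\ge W_j-2L\omega_j$. Hence
\begin{equation}\label{onDj}
W(x)\ge W_j/2,\qquad xw(x)\le16W(x)/n\qquad(x\in D_j).
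\end{equation}

Take $\eta>0$ with $2L\eta\le2^{-p}$ and $\eta Lnp\le1$. Apply \eqref{fail} to the family $(\omega_j)_{j\in S_n}$. Split the resulting finite set into residue classes modulo $L$. Split each class into $n$ groups, by taking its elements in increasing order and adding each to a group in which the sum of the $\omega_i$ is currently least. When $j$ is added, that sum is at most $W_j/n$, and $\omega_j\le W_j/n$. One of these $Ln$ groups, say $F$, therefore satisfies
\begin{equation}\label{sparse}
\sum_{j\in F}\omega_j\varphi(u_j)\le\eta,\qquad\sum_{j\in F}\omega_j\varphi(2u_j)\ge p,\qquad
\sum_{i\in F,\ i\le j}\omega_i\le\frac{2W_j}n\quad(j\in F).
\end{equation}
The intervals $D_j$, $j\in F$, are disjoint. Let $E$ be their union and put
\[
g_p=w\sum_{j\in F}u_j\chi_{D_j}.
\]
By \eqref{Dj} and \eqref{sparse}, $\rho(g_p)\le2L\eta\le2^{-p}$.

For almost all $t\in(s_j,2^{j-1})$ we have $g_p^*(t)\ge u_jw(s_j+t)\ge u_jw(2t)$. So by \eqref{Dj},
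\[
\int_{2^ps_j}^{2^{j-1}}g_p^*\ge\frac{u_j}2\,\omega(2^rs_j,2^j)\ge\frac{u_j}4\,\omega(D_j).
\]
Testing with the intervals $(s_j,2^{j-1})$ gives $Q_{2^p}(8g_p)\ge\sum_F\omega(D_j)\varphi(2u_j)\ge p$.

Finally let $t\in I$. If $E$ meets $(0,t)$, let $j\in F$ be the largest index for which $D_j$ does so. By \eqref{Dj}, \eqref{sparse} and \eqref{onDj},
\[
\omega(E\cap(0,t))\le4LW_j/n\le8LW(t)/n .
\]
On $E\cap(t,a)$ we have $w\le16W(t)/(nt)$, by \eqref{onDj} and concavity of $W$. Thus
\[
\int_0^t(w\chi_E)^*\le(8L+16)W(t)/n\le2^{-p}W(t),
\]
that is, $2^pw\chi_E\prec w$. It follows that $P(2^pg_p)\le2^p\rho(g_p)\le1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\varphi$ be an Orlicz function and $w$ a locally integrable decreasing weight on $(0,a)$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\cM_{\varphi,w}$ is the Banach envelope of $M_{\varphi,w}$ with equality of norms, that is, $J$ is a surjective isometry.
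\item[(ii)] The norms $\trnorm\cdot$ and $\|\cdot\|_{\cM}$ are equivalent on $X$.
\item[(iii)] The Banach envelope is a function space, that is, $J$ is one-to-one.
\item[(iv)] Condition {\rm(A)} holds.
\item[(v)] $\sum_{j\in S_n}\omega_j\psi_n(1/(n\omega_j))<\infty$ for some $n$.
\end{itemize}
If $a<\infty$ or $W(\infty)=\infty$, they are also equivalent to \eqref{test}.
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear. The equivalence of (iv) and (v), and the last sentence, follow from Lemma \ref{lem:test} and Proposition \ref{prop:AB}(b), because $S_n$, $U_n$ and $\psi_n(1/(n\omega_j))$ all decrease with $n$.

(iv) $\Rightarrow$ (i). By Proposition \ref{prop:suff} and Theorem \ref{th:norm}, (ii) holds, so $J$ is one-to-one. By Proposition \ref{prop:AB}(a) and Theorem \ref{th:dense}, $J$ maps the open unit ball onto the open unit ball. Hence it is a surjective isometry.

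(iii) $\Rightarrow$ (iv). Suppose (A) fails. Take $g_p$ from Proposition \ref{prop:nec} and put $G_q=\sup_{p\ge q}g_p$. Then $\rho(G_q)\le\sum_p\rho(g_p)\le1$, so $G_q\in M_{\varphi,w}$. Since $0\le G_q-G_{q+1}\le g_q$, Theorem \ref{th:norm} gives
\[
\trnorm{G_q-G_{q+1}}\le\trnorm{g_q}=\|g_q\|_{\cM}\le2^{-q}.
\]
So $(G_q)$ converges to some $\xi\in\widehat M_{\varphi,w}$. As $\|G_q\|_{\cM}\le2^{1-q}$, we have $J\xi=0$. On the other hand, for all $\lambda$ and $q$ we have $Q_\lambda(8G_q)\ge Q_{2^p}(8g_p)\ge p$ whenever $p$ is large. Thus $\trnorm{G_q}\ge\Theta(G_q)\ge1/8$, and $\xi\ne0$.
\end{proof}

\section{Applications and extensions}\label{sec:appl}

\subsection{Special cases and examples}

By section \ref{sec:comparison} there are only three possibilities. If (A) holds, $J$ is a surjective isometry. If (B) holds and (A) fails, $J$ is a quotient map with nonzero kernel. If (B) fails, $J$ has nonzero kernel and its range is not dense.

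\begin{corollary}\label{cor:special}
{\rm(a)} The map $J$ is a surjective isometry if $w$ is regular, or if $\varphi$ satisfies $\Delta_2$, or if $W(a)<\infty$ and $\varphi$ satisfies $\Delta_2$ for large arguments.

{\rm(b)} Let $a<\infty$ and $tw(t)/W(t)\to0$ as $t\to0$. Then $J$ is a surjective isometry if and only if $\varphi$ satisfies $\Delta_2$ for large arguments.

{\rm(c)} Let $a<\infty$ and $\varphi(2u)/\varphi(u)\to\infty$ as $u\to\infty$. Then $J$ is a surjective isometry if and only if $\liminf_{t\to0}tw(t)/W(t)>0$.

In {\rm(b)} and {\rm(c)}, if the stated criterion fails, then $X$ is not dense in $\cM_{\varphi,w}$.
\end{corollary}

\begin{proof}
We use the inequalities $2^{j-1}w(2^j)\le\omega_j\le2^{j-1}w(2^{j-1})$.

(a) For large $n$, in the three cases respectively, $U_n$ is finite, $\psi_n=0$, or $\psi_n$ is bounded while $\sum\omega_j<\infty$. So Theorem \ref{th:main}(v) holds.

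(b) Each $U_n$ contains all sufficiently negative $j$. Since $W_{j+1}\le2W_j$, each $T_n$ contains all sufficiently negative $k$. If $\Delta_2$ fails for large arguments, take $u_p$ with $\varphi(2u_p)>2^p\varphi(u_p)$ and $\varphi(u_{p+1})\ge2\varphi(u_p)$. Define $k_p$ by $2^{-p-1}<2^{k_p}\varphi(u_p)\le2^{-p}$. Then $k_p$ decreases strictly and $2^{k_p}\varphi(2u_p)\ge1/2$, so (B) fails.

(c) If the lower limit is positive, some $U_n$ is finite and (A) holds. Otherwise every $T_n$ is unbounded below. Choose $k_p\in T_p$ decreasing so fast that the numbers $u_p$ defined by $2^{k_p}\varphi(2u_p)=1$ satisfy $2^{k_p}\varphi(u_p)\le2^{-p}$. Again (B) fails.
\end{proof}

\begin{example}
Condition (A) can hold for a non-normable space on $(0,1)$ although $\Delta_2$ fails for large arguments. Take the weight of \cite[Example 4.15]{KR},
\[
w(t)=\max(c_k/t,2^{k^2})\quad\text{on }V_k=(c_k^2,4^{-k^2}],\qquad c_k=2^{-(k+1)^2},\quad k\ge0 .
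\]
It is shown there that $w(t)\le t^{-1/2}$, that $w$ is not regular, and that $M_{\varphi,w}$ is quasi-normed but not normable whenever $\varphi$ has lower index greater than $1$.

Let $\tau_k=2^{-k^2}c_k$, so that $W(\tau_k)\le(2k+3)c_k$. If $I_j\subset V_k$, then $\omega_j\ge c_k/2$ and $W_j\le W(\tau_k)+2\omega_j$. If moreover $j\in U_3$, it follows that $W_j\le3W(\tau_k)$. Hence
\[
\sum_{j\in U_3,\ I_j\subset V_k}\omega_j\le(6k+9)c_k .
\]
Put $u_0=0$, define $u_k$ for $k\ge1$ by $k!\,u_k^2=2^{k^2+k}$, and let $\varphi'(u)=k!\,u$ on $(u_k,u_{k+1})$. Then $\varphi(u)/u^2$ is increasing, so the lower index is at least $2$. Also $\varphi(2u_k)\ge3k\varphi(u_k)$, so $\Delta_2$ fails for large arguments.

For $2u_k\le u\le u_{k+1}/2$ we have $\varphi(u)\ge\frac38k!\,u^2$ and $\varphi(2u)\le2k!\,u^2<6\varphi(u)$. For large $k$ this gives $\varphi(u_{k+1}/2)>1/c_k$, and therefore
\[
\psi_6(1/c_k)\le\varphi(4u_k)\le8\cdot2^{k^2+k}.
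\]
So the series \eqref{test} with $n=6$ converges, by comparison with $\sum k2^{-k}$, and $\cM_{\varphi,w}$ is the Banach envelope. For the same weight and $\varphi(u)=e^{u^2}-1$, Corollary \ref{cor:special}(c) shows that even (B) fails.
\end{example}

\begin{example}
Condition (B) does not imply (A). Let $a=\infty$, $\varphi(u)=e^{u^2}-1$ and $w(t)=(t+e)^{-1}\log^{-2}(t+e)$. The set $U_3$ is bounded below and $W(\infty)<\infty$, so $T_3$ is finite and (B) holds. As $j\to+\infty$, $j^2\omega_j$ has a positive finite limit, so each $S_n$ contains all large $j$. Since $\varphi(2u)\ge\varphi(u)^4$, the choice $\varphi(u_j)=\sqrt j$ shows that (A) fails.

For the same $\varphi$ and $w(t)=(1+t)^{-2}$ we have $2^j\omega_j\to1$. Now $S_3$ is finite and (A) holds. The choice $\varphi(u_j)=2^{j/2}$ shows that \eqref{test} fails. Thus the sets $S_n$ are really needed when $a=\infty$ and $W(\infty)<\infty$.
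\end{example}

\subsection{Weights that are not locally integrable}\label{sub:nonint}

Suppose now that $W\equiv\infty$ on $I$. For an $N$-function $\varphi$ the K\"othe dual of $M_{\varphi,w}$ is then zero \cite[Theorem 3.10]{KR}, but other bounded functionals may exist. The definitions of $X$, of the seminorms $\trnorm\cdot$ and $\Theta$, and of condition (A) still make sense, with $U_n=\mathbb Z_a$. The inequality $M\le\rho$, and the part of section \ref{sec:formulas} preceding Theorem \ref{th:norm}, do not use the finiteness of $W$.

\begin{theorem}
Let $W\equiv\infty$ and $\gamma=\lim_{u\to0}\varphi(u)/u$. With the convention $0\cdot\infty=0$,
\[
\trnorm g=\max\{\gamma\|g\|_1,\Theta(g)\},\qquad g\in X .
\]
Moreover $\Theta=0$ on $X$ if and only if {\rm(A)} holds. In particular, if $\gamma=0$, then the Banach envelope is zero if and only if {\rm(A)} holds.
\end{theorem}

\begin{proof}
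The inequality $\ge$ follows from $M(f)\ge\gamma\|f\|_1$. Let $g\ge0$ be decreasing with $\gamma\|g\|_1<1$ and $\Theta(g)<1$. Take $\lambda,f,\alpha,\beta,f'$ as in the proof of Theorem \ref{th:norm}, now with $\rho(f')<1-\gamma\|g\|_1$. For $0<\alpha'<\alpha$ put
\[
x=\int_\alpha^{\lambda\beta}g,\qquad f''=\frac{x\,w\chi_{(\alpha',\alpha)}}{\omega(\alpha',\alpha)},\qquad f_1=\frac{f'+f''}{1+\eps}.
\]
By convexity $\rho(f_1)\le\rho(f')+\Phi(x,\eps\,\omega(\alpha',\alpha))$. The last term tends to $\gamma x$ as $\alpha'\to0$, so we can fix $\alpha'$ with $\rho(f_1)<1$.

For an integer $\lambda'\ge\lambda\beta/\alpha'$ we again have $g\lhd_{\lambda'}(1+\eps)f_1$. The cases $t\le\alpha$ and $s\ge\alpha'$ are as before, and in the remaining case
\[
\int_{\lambda s}^tg\le\int_{\lambda s}^\alpha g+x+\int_{\lambda\beta}^tg\le\int_s^t(f'+f'').
\]
Lemma \ref{lem:dec} gives $\trnorm g\le(1+\eps)^2$, which proves the formula.

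All intervals are now light, so under (A) the claim in the proof of Proposition \ref{prop:suff} says that $\Theta=0$ on $X$. If (A) fails, the first two estimates of Proposition \ref{prop:nec} hold with the same proof. Then $G=\sup_pg_p$ belongs to $M_{\varphi,w}$ and $\Theta(G)\ge1/8$.
\end{proof}

For instance, if $w(t)=1/t$, then $\omega_j=\log2$ and $S_n=\mathbb Z_a$. By Lemma \ref{lem:test}, for an $N$-function $\varphi$ the space $M_{\varphi,w}$ has a nonzero bounded functional exactly when $\Delta_2$ fails for small arguments.

\subsection{Sequence spaces}

Identify a sequence with the function on $(0,\infty)$ that equals its $i$-th term on $(i-1,i]$. For a positive decreasing sequence $w$, the classes $m_{\varphi,w}$ and $\mathfrak m_{\varphi,w}$ of \cite{KR} consist of the sequences in $M_{\varphi,w}$ and $\cM_{\varphi,w}$, with the induced functionals. For $\mathfrak m_{\varphi,w}$ this follows from \eqref{jensen}, on averaging $v$ over the unit intervals.

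\begin{theorem}
The space $\mathfrak m_{\varphi,w}$ is isometrically the Banach envelope of $m_{\varphi,w}$ if {\rm(A)} holds. If {\rm(A)} fails, the canonical map from the envelope into $\mathfrak m_{\varphi,w}$ is not one-to-one.
\end{theorem}

\begin{proof}
We first show that a sequence $x\in X$ lies in the span of $m_{\varphi,w}$, and that $\trnorm x$ can be computed using decompositions into sequences. We may assume that $x\ge0$ is decreasing and $\trnorm x<1$. By Lemma \ref{lem:sum}, $x\lhd_\lambda f$ for some $f$ with $\rho(f)\le1$. Letting $s\to0$ in \eqref{unif} we get $\int_0^tx\le\int_0^tf$.

Follow the proof of Lemma \ref{lem:dec} with $E=I$. For each residue $\nu$, replace the blocks $B_k$ with $k<0$ by their union $(0,\mu^\nu]$, cut into unit cells. On this block $x$ is submajorized by the vector of cell averages of $f$, and averaging does not increase $\rho$. So the permutation argument applies to this block as well. All other cells have integer endpoints. Hence \eqref{dec} holds with sequences $h_l$, as required.

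Assume (A). By Theorem \ref{th:main} the two norms agree, and only density remains to be shown. Let $x\in\mathfrak m_{\varphi,w}$, and choose $h\in X$ with $\|x-h\|_{\cM}<\eps$. Let $A$ be the union of the unit intervals on at least half of which $|h|\ge|x|/2$. Then
\[
(x\chi_A)^*(t)\le2h^*(t/2),\qquad(x-x\chi_A)^*(t)\le2(x-h)^*(t/2).
\]
The first inequality gives $\Theta(x\chi_A)\le4\Theta(h)$, so $x\chi_A\in X$. The second gives $\|x-x\chi_A\|_{\cM}\le4\eps$.

Assume that (A) fails. Since $U_3$ is bounded below, the set $F$ in the proof of Proposition \ref{prop:nec} can be chosen among the indices $j>L$. Then the functions $g_p$ and $G_q$ are sequences, and the last part of the proof of Theorem \ref{th:main} applies.
\end{proof}

\end{document}
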